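\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\LL}{{\mathbb L}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Zeta functions of Severi--Brauer varieties and quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In this note we compute the classes of all symmetric powers of a
Severi--Brauer variety of prime index and of a Pfister quadric, and we
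show that their generating series are rational. The computation takes
place in the Grothendieck ring of stacks. Although these varieties have
the cohomology of their split forms, the series have zeros and poles
that cohomology does not predict.

\begin{defn}\label{zeta.defn}
Throughout, $k$ is a field of characteristic zero. Let $\LL=[\Aff^1]$
and set
$$
R=K_0[\var_k]\bigl[\LL^{-1},(\LL^i-1)^{-1}:i\geq 1\bigr].
$$
This is the Grothendieck ring of algebraic stacks \cite{ekedahl}. It maps
to the completed ring used in motivic integration, so our formulas hold
there as well. The {\it motivic zeta function} of a quasi projective
variety $Y$ is
$$
Z_Y(t)=\sum_{m\geq 0}[\sym^mY]\,t^m\in R[[t]].
$$
It is called {\it rational} if it is a quotient of two polynomials with
constant term $1$. The definition extends to give $Z_x(t)$ for every
$x\in R$, with $Z_{x+y}=Z_xZ_y$; see (\ref{exp.say}). For a polynomial
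$f=\sum f_i\LL^i\in\ZZ[\LL]$ one has
$$
Z_f(t)=\prod_i(1-\LL^it)^{-f_i}.
$$
\end{defn}

Kapranov \cite{kapranov} proved rationality for curves with a rational
point and raised the question for other varieties. Over
$K_0[\var_{\mathbb C}]$, the zeta function of a smooth projective surface
is rational exactly when the Kodaira dimension is $-\infty$ \cite{la-lu}.
Over a nonclosed field the question is nontrivial already for forms of
$\PP^n$ and for quadrics. Conics are covered by Litt's theorem on curves
without points \cite{litt}. Shein \cite{shein} computed a part of the
zeta function of a Severi--Brauer surface. More is known modulo $\LL$.
The stable birational types of the symmetric powers of Severi--Brauer
varieties are described in \cite{kr-sa,kollar-sym}, and Porzio
\cite{porzio} proved rationality modulo $\LL$ for geometrically rational
surfaces.

We treat two families that contain varieties of arbitrarily large
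dimension. One formula covers both.

\begin{defn}\label{cases.defn}
Let $X$ be one of the following.
\begin{enumerate}
\item[(a)] A Severi--Brauer variety of dimension $p-1$, where $p$ is a
prime. Set $n=2$ and $r=1+\LL+\cdots+\LL^{p-1}$.
\item[(b)] The projective quadric of an $n$-fold Pfister form, $n\geq 2$.
Set $p=2$ and $r=1+\LL^{2^{n-1}-1}$.
\end{enumerate}
Put $N=p^n$ and let $X_0$ be the split form of $X$. Its class is $r$ in
case (a) and $[\PP^{N/2-1}]\,r$ in case (b). Both $r$ and $[X_0]$ are
units of $R$, and we define
$$
e=[X]/[X_0],\qquad \rho=re.
$$
Thus $[X]=\rho$ in case (a) and $[X]=[\PP^{N/2-1}]\,\rho$ in case (b).
We see in (\ref{split.lem}) that $e^2=e$.
\end{defn}

\begin{thm}\label{main.thm}
With the notation of (\ref{cases.defn}), the expressions
$$
s_j=(-1)^{j-1}\,\frac{\LL^N-\LL}{\LL^{p^j}-\LL}\,
\prod_{a=1}^{j-1}
\frac{\LL^{p^aN}-\LL^{p^j}}{(\LL^{p^j}-\LL^{p^a})\,r(\LL^{p^a})}
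\qquad (1\leq j\leq n)
$$
are polynomials in $\LL$ with integer coefficients, and
$$
Z_\rho(t)=e\,Z_r(t)+(1-e)\prod_{j=1}^nZ_{s_j}\bigl(t^{p^j}\bigr).
$$
Consequently every element of the subring $\ZZ[\LL]+\ZZ[\LL]\rho\subset R$
has a rational zeta function. In particular $Z_X(t)$ is rational.
\end{thm}

\begin{rem}
The localization is essential to the proof, which divides by
$\LL^m-\LL$ for every $m\geq 2$. We do not prove rationality over
$K_0[\var_k]$ itself.
\end{rem}

\begin{cor}\label{main.cor}
The zeta functions of the following varieties are rational over $R$.
\begin{enumerate}
\item Severi--Brauer varieties of prime index and, more generally, all
varieties of flags of right ideals in a central simple algebra of prime
index.
\item Smooth quadrics whose quadratic form has an excellent anisotropic
part. This includes every smooth quadric over ${\mathbb R}$ or over a
finite extension of ${\mathbb Q}_\ell$.
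\end{enumerate}
\end{cor}

\begin{rem}\label{poles.rem}
If $X(k)=\emptyset$, the second summand in (\ref{main.thm}) is not lost
in the localization. For $Y$ smooth and projective, let $N^i(Y)$ be
$CH^i(Y)/p$ modulo the kernel of the degree pairing with values in
${\mathbb F}_p$ (these groups are studied in \cite{vishik}). Set
$\nu(Y)=\sum\dim N^i(Y)\,\LL^i$. Correspondences act on the $N^i$, so the
motivic decompositions of blow-ups and projective bundles apply to them.
By the presentation of $K_0[\var_k]$ through blow-up relations
\cite{bittner}, $\nu$ extends to a $\ZZ[\LL]$-linear map
$R\to{\mathbb Q}(\LL)$. Every zero cycle on $X$ has degree divisible by
$p$ (for quadrics this is Springer's theorem). Hence $\nu(e)=0$, while
$\nu(1)=1$, and
$$
\nu\bigl(Z_\rho(t)\bigr)=\prod_jZ_{s_j}\bigl(t^{p^j}\bigr).
$$
In case (a) with $p$ odd, the coefficient of $\LL^{p^2}$ in $s_2$ is $1$.
So every denominator of $Z_X(t)$ that lies in $\ZZ[\LL,t]$ is divisible
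by $1-(\LL t)^{p^2}$, even though $X$ has points of degree $p$.
\end{rem}

The formula can be checked directly in its smallest case.

\begin{exmp}
Let $X$ be a conic. Then $\sym^{2j}X=|-jK_X|\cong\PP^{2j}$. The conic
splits over every point of an odd symmetric power, so these powers are
killed by $1-e$; see (\ref{split.lem}). Thus
$$
(1-e)Z_X(t)=(1-e)\,\frac{1+\LL t^2}{(1-t^2)(1-\LL^2t^2)}.
$$
This agrees with $s_1=1+\LL+\LL^2$ and $s_2=-\LL^2$.

For a Severi--Brauer surface the theorem says that $Z_X(t)$ equals
\begin{multline*}
\frac{e}{(1-t)(1-\LL t)(1-\LL^2t)}\\
+\frac{(1-e)(1-\LL^6t^9)(1-\LL^{12}t^9)}
{(1-t^3)(1-\LL^2t^3)(1-\LL^4t^3)(1-\LL^6t^3)(1-\LL^9t^9)}.
\end{multline*}
\end{exmp}

In general we do not try to stratify the symmetric powers. We study
instead certain objects on the affine line which are determined by local
data at finitely many points. Their class can be found from the local
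data, and this involves the symmetric powers of $X$. It can also be found
by the Euclidean algorithm. Comparing the two answers determines $Z_X$.

\begin{say}[Operations on power series]{\ }\label{exp.say}

Let $A=\ZZ[\LL^{\pm1},(\LL^i-1)^{-1}:i\geq1]$, with $\LL$ viewed as a
variable. Let $\Lambda$ be the multiplicative group $1+tR[[t]]$. The rule
$(\LL\ast F)(t)=F(\LL t)$ makes $\Lambda$ a $\ZZ[\LL]$-module, and
\begin{equation}\label{lead.eq}
f\ast(1+xt^m+\cdots)=1+f(\LL^m)\,xt^m+\cdots.
\end{equation}
It follows that $\LL$ and the $\LL^i-1$ act bijectively. So $\Lambda$ is
an $A$-module and (\ref{lead.eq}) holds for every $f\in A$. The action is
compatible with passing to quotient rings of $R$.

The map $Y\mapsto Z_Y$ defines a homomorphism $K_0[\var_k]\to\Lambda$.
It is $\ZZ[\LL]$-linear by Totaro's identity
$[\sym^m(Y\times\Aff^1)]=\LL^m[\sym^mY]$ \cite[Lemma 4.4]{gottsche}.
Hence it has a unique $A$-linear extension $R\to\Lambda$,
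$x\mapsto Z_x$. This is the usual pre-$\lambda$-structure of $R$,
cf.\ \cite{glm-stacks}. Since $Z_x=1+xt+\cdots$, the map
$$
\Exp:tR[[t]]\to\Lambda,\qquad
\Exp\Bigl(\sum x_jt^j\Bigr)=\prod_jZ_{x_j}(t^j)
$$
is a group isomorphism, and it induces an isomorphism modulo every power
of $t$. For $f\in A$ we have
\begin{equation}\label{star.eq}
f\ast\Exp\Bigl(\sum x_jt^j\Bigr)=\Exp\Bigl(\sum f(\LL^j)x_jt^j\Bigr),
\end{equation}
as it is enough to check this for $f=\LL$. If $F=\Exp(x)$, put
$F^{\LL}=\Exp(\LL x)$. By (\ref{star.eq}), $F\mapsto F^{\LL}$ is an
$A$-linear endomorphism of $\Lambda$, and
\begin{equation}\label{power.eq}
(1+xt^m+\cdots)^{\LL}=1+\LL xt^m+\cdots.
\end{equation}

We use the following geometric description of $F^{\LL}$, due to
Gusein-Zade, Luengo and Melle-Hern\'andez \cite{glm}; see \cite{bilu} for
general base fields. Suppose that $F=1+\sum_{i\geq1}[Y_i]t^i$ for quasi
projective varieties $Y_i$. Then $F^{\LL}=\sum[C_m]t^m$, where
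\begin{equation}\label{conf.eq}
C_m=\coprod_{\sum im_i=m}
\Bigl(\bigl(\Aff^{\sum m_i}\setminus\mbox{diagonals}\bigr)
\times\prod_iY_i^{m_i}\Bigr)\Big/\prod_iS_{m_i}.
\end{equation}
That is, $C_m$ parametrizes finite subsets of the line whose points carry
labels from the $Y_i$, with the indices adding up to $m$.
\end{say}

Call an extension $K/k$ {\it splitting} if $X(K)\neq\emptyset$. This is
equivalent to $X_K\cong(X_0)_K$, by Ch\^atelet's theorem in case (a), and
because isotropic Pfister forms are hyperbolic in case (b). (See
\cite{lam} for the facts on quadratic forms that we use.) The next lemma
extends the relation $[C]^2=[C][\PP^1]$ for conics
\cite{kollar-conics}; compare also \cite{litt}.

\begin{lem}\label{split.lem}
Let $Y,Y'$ be $k$-varieties.
\begin{enumerate}
\item If $Y_K\cong Y'_K$ for every splitting field $K$, then
$[Y]\equiv[Y']\pmod{1-e}$.
\item If the residue field of every point of $Y$ is splitting, then
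$[Y]=e[Y]$.
\item $e^2=e$ and $Z_e(t)\equiv(1-t)^{-1}\pmod{1-e}$.
\end{enumerate}
\end{lem}

Proof. Two families over the same base have the same class if their fibers
over every scheme theoretic point are isomorphic. Indeed, an isomorphism
of generic fibers extends over an open set, and we conclude by Noetherian
induction. Applied to $X\times Y$ and $X\times Y'$ over $X$, this gives
$e[Y]=e[Y']$, hence (1). Applied to $X\times Y$ and $X_0\times Y$ over
$Y$, it gives (2). Taking $Y=X$ in (2) we get $e^2=e$. Finally (1) shows
that
$$
[X_0]\ast Z_e=Z_X\equiv Z_{X_0}=[X_0]\ast(1-t)^{-1}\pmod{1-e},
$$
and $[X_0]$ is a unit of $A$. \qed
\medskip

An identity in $R$ can thus be checked modulo $e$ and modulo $1-e$. Note
that $\Exp$ does not preserve congruences modulo $e$. Our task is to find
$Z_e=\Exp(et)$ modulo $e$. All the geometry needed for this is in the
following statement.

\begin{prop}\label{key.prop}
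In both cases of (\ref{cases.defn}) there is an $F\in\Lambda$ such that
\begin{align*}
F&\equiv\Exp(rt)\pmod{1-e},\\
F&\equiv\Exp(t^p)\pmod{e},\\
F^{\LL}&\equiv\Exp(\LL^Nt^p)\pmod{e}.
\end{align*}
\end{prop}

Proof. We use constructible sets as freely as varieties. In
characteristic zero, a bijection of geometric points whose graph is
constructible over $k$ is a piecewise isomorphism. It therefore preserves
classes and residue fields.

{\it Severi--Brauer varieties.} Let $D$ be the central simple algebra of
degree $p$ attached to $X$, and let $x$ be a central variable. Let $Q_m$
be the variety of left ideals of codimension $pm$ in $D[x]$. It is closed
in a Quot scheme of the affine line. Let $Y_m\subset Q_m$ consist of the
ideals that contain a power of $x$, and set $F=\sum[Y_m]t^m$.

Over an algebraically closed field, a finite dimensional quotient of
$D[x]$ is the direct sum of its localizations at finitely many values of
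$x$. These can be prescribed independently, and translation moves each of
them to $x=0$. This identifies $Q_m$ piecewise with $C_m$ of
(\ref{conf.eq}), so $F^{\LL}=\sum[Q_m]t^m$. (For untwisted Quot schemes
this argument appears in \cite{ricolfi}.)

By (\ref{split.lem}), modulo $1-e$ we may replace $D$ by the matrix
algebra. Then $Y_m$ parametrizes the submodules of colength $m$ in
$k[[x]]^p$. In Hermite normal form such a submodule is given by an upper
triangular matrix with diagonal $x^{m_1},\dots,x^{m_p}$, where
$\sum m_i=m$. The $i-1$ entries above $x^{m_i}$ are arbitrary polynomials
of degree $<m_i$. Therefore
$$
F\equiv\prod_{i=1}^p(1-\LL^{i-1}t)^{-1}=\Exp(rt)\pmod{1-e}.
$$

If $K$ is not splitting, then $D_K$ is a division algebra since $p$ is
prime. By division with remainder, every nonzero left ideal of $D_K[x]$
has a unique monic generator $g$, and its codimension is $p^2\deg g$.
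Over any field, $g\mapsto D[x]g$ injects the affine space $\Aff^{p^2j}$
of monic polynomials of degree $j$ into $Q_{pj}$. We have just seen that
all the other points of $\coprod Q_m$ have splitting residue fields. By
(\ref{split.lem}),
$$
F^{\LL}\equiv\sum_j\LL^{p^2j}t^{pj}=\Exp(\LL^Nt^p)\pmod e.
$$
Over a division algebra, a monic divisor of a power of $x$ is itself a
power of $x$, as one sees by comparing lowest and highest terms. The same
argument thus gives $F\equiv\sum_jt^{pj}=\Exp(t^p)\pmod e$.

{\it Pfister quadrics.} Let $(V,q)$ be the Pfister form, so $\dim V=N$.
Define the {\it weight} of a Laurent series $\phi\in V((x))$ to be the
largest pole order among $1$, $\phi$ and $q(\phi)$. Adding a regular
series to $\phi$ changes $q(\phi)$ by a series whose pole order is at
most that of $\phi$. So the weight depends only on the polar part. Let
$Y_m\subset x^{-1}V[x^{-1}]$ be the constructible set of polar parts of
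weight $m$, and set $G=\sum[Y_m]t^m$.

A polar part of order $j\geq1$ is $x^{-j}v$, where
$v=v_0+\cdots+v_{j-1}x^{j-1}$ and $v_0\neq0$. Its weight is $2j-i$, where
$i=\min\{j,\ord_xq(v)\}$. The nonzero isotropic vectors have class
$$
u=(\LL-1)[X]=(\LL^{N/2}-1)\,re.
$$
For $1\leq l\leq j$, the condition $i\geq l$ says that $v_0$ is isotropic
and that $v_1,\dots,v_{l-1}$ successively lie in given affine
hyperplanes. It defines a set of class $u\LL^{N(j-1)-l+1}$. Since
$t^{-i}=1+(1-t)\sum_{l=1}^it^{-l}$, we obtain
\begin{align*}
G&=1+\sum_{j\geq1}\LL^{N(j-1)}t^{2j}
\Bigl(\LL^N-1+u(1-t)\sum_{l=1}^j\LL^{1-l}t^{-l}\Bigr)\\
&=\frac{(1-t)\bigl((1+t)(1-\LL^{N-1}t)+ut\bigr)}
{(1-\LL^{N-1}t)(1-\LL^Nt^2)}.
\end{align*}
Modulo $e$ we have $u\equiv0$. Modulo $1-e$ we have
$u\equiv\LL^{N-1}+\LL^{N/2}-\LL^{N/2-1}-1$, and the second factor of the
numerator becomes $(1+\LL^{N/2}t)(1-\LL^{N/2-1}t)$. Hence
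\begin{equation}\label{local.eq}
\begin{aligned}
G&\equiv\Exp\bigl((\LL^{N/2}-1)rt\bigr)\pmod{1-e},\\
G&\equiv\Exp\bigl((\LL^N-1)t^2\bigr)\pmod{e}.
\end{aligned}
\end{equation}

Next we compute $G^{\LL}=\sum[C_m]t^m$ modulo $e$. For a $V$-valued
rational function $\phi$ of $x$, let $\deg\phi$ be the degree of the
morphism
$$
(1:\phi:q(\phi)):\PP^1\to\PP^{N+1}.
$$
This is the sum of the weights of $\phi$ at all points of $\PP^1$. By
partial fractions, $C_m$ parametrizes the $\phi$ with $\phi(\infty)=0$
and $\deg\phi=m$. We expand them in continued fractions; the step is akin
to Cassels' degree reduction \cite{cassels}.

If $q(\phi)\neq0$, put $\iota\phi=\phi/q(\phi)$. This is an involution.
It interchanges the first and last coordinates of the above morphism, so
it preserves degrees. Let $U_j$ be the variety of polynomials $a\in V[x]$
of degree $j\geq1$ whose leading coefficient is not isotropic. Then
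$$
[U_j]=(\LL^N-1-u)\LL^{Nj}\equiv(\LL^N-1)\LL^{Nj}\pmod e.
$$
For $a\in U_j$ and $\phi'\in C_{m-2j}$, the function $a+\phi'$ has weight
$2j$ at infinity and the same weights as $\phi'$ elsewhere. Also
$\iota(a+\phi')$ vanishes at infinity. For $m\geq1$ we get an injection
with constructible graph
$$
\coprod_{j\geq1}U_j\times C_{m-2j}\to C_m,\qquad
(a,\phi')\mapsto\iota(a+\phi').
$$
Suppose that $K$ is not splitting and $\phi\in C_m(K)$. The expansion of
$\phi$ at infinity starts with $vx^{-j}$ for some $j\geq1$ and $v\neq0$.
As $q_K$ is anisotropic, $q(v)\neq0$, and the expansion of $\iota\phi$
starts with $q(v)^{-1}vx^j$. So the polynomial part of $\iota\phi$ lies
in $U_j$, and $\phi$ is in the image. By (\ref{split.lem}),
$[C_m]\equiv\sum_j[U_j][C_{m-2j}]\pmod e$. Thus, modulo $e$,
\begin{equation}\label{global.eq}
\begin{aligned}
G^{\LL}&\equiv\Bigl(1-\sum_{j\geq1}(\LL^N-1)\LL^{Nj}t^{2j}\Bigr)^{-1}\\
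&=\frac{1-\LL^Nt^2}{1-\LL^{2N}t^2}
=\Exp\bigl(\LL^N(\LL^N-1)t^2\bigr).
\end{aligned}
\end{equation}
By (\ref{star.eq}), (\ref{local.eq}) and (\ref{global.eq}), the series
$F=(\LL^{N/2}-1)^{-1}\ast G$ has the required properties. \qed

\begin{say}[Proof of (\ref{main.thm})]{\ }

We first construct a candidate for $Z_e$ modulo $e$. Then we show that
(\ref{key.prop}) leaves no other possibility.

Let $\psi$ be the ring endomorphism of $A[[t]]$ given by
$\LL\mapsto\LL^p$ and $t\mapsto t^p$. We compute with operators
$\sum f_j\psi^j$ on $tA[[t]]$, where $f_j\in A$. They compose by the rule
$\psi\circ f=\psi(f)\psi$. Set $y=1/\psi(r)$ and define $w_j\in A$ by
\begin{equation}\label{w.eq}
w_0=1,\qquad
(\LL^{p^j}-\LL)\,w_j=(\LL^{p^j}-\LL^N)\,y\,\psi(w_{j-1})\quad(j\geq1).
\end{equation}
Since $N=p^n$, we have $w_j=0$ for $j\geq n$. This vanishing is the
reason for rationality. Put
$$
W=\sum_{j=0}^{n-1}w_j\psi^j,\qquad H=(1-y\psi)\circ W,\qquad\Gamma=1-H.
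$$
Comparing the coefficients of $\psi^j$, we see that (\ref{w.eq}) amounts
to the operator identity
\begin{equation}\label{HL.eq}
H\circ\LL=(\LL-\LL^Ny\psi)\circ W.
\end{equation}
We have $\Gamma=\sum_{j=1}^ng_j\psi^j$, where
$$
g_j=y\psi(w_{j-1})-w_j
=\frac{\LL^N-\LL}{\LL^{p^j}-\LL}\,y\,\psi(w_{j-1}).
$$
Induction on $j$ gives
$$
w_j=(-1)^j\prod_{a=0}^{j-1}
\frac{\LL^{p^aN}-\LL^{p^j}}{(\LL^{p^j}-\LL^{p^a})\,\psi^{a+1}(r)},
$$
and so $g_j\psi^j(r)=s_j$. In other words
\begin{equation}\label{s.eq}
\Gamma(rt)=\sum_{j=1}^ns_jt^{p^j}.
\end{equation}

As $\psi$ raises the $t$-adic order, $W$ is invertible on $tA[[t]]$. Put
$$
b=W^{-1}(rt)=rt+\cdots,\qquad a=rt-b.
$$
Then $Hb=rt-t^p$, and $H(\LL b)=\LL rt-\LL^Nt^p$ by (\ref{HL.eq}). Hence
\begin{equation}\label{ab.eq}
a+b=rt,\qquad a+\Gamma b=t^p,\qquad\LL a+\Gamma(\LL b)=\LL^Nt^p.
\end{equation}

We claim that
\begin{equation}\label{claim.eq}
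Z_e\equiv\Exp(\Gamma t)\pmod e.
\end{equation}
Both sides are $1$ modulo $(e,t^2)$. Suppose that they agree modulo
$(e,t^m)$ for some $m\geq2$, and choose $\delta\in(1-e)R$ with
$$
Z_e\equiv\Exp(\Gamma t)\,(1+\delta t^m)\pmod{(e,t^{m+1})}.
$$
For $c=\sum c_jt^j\in tA[[t]]$ we have
$\Exp(ec)=\prod_j(c_j\ast Z_e)(t^j)$. Therefore (\ref{split.lem}),
(\ref{lead.eq}) and (\ref{star.eq}) give
\begin{equation}\label{ec.eq}
\begin{aligned}
\Exp(ec)&\equiv\Exp(c)\pmod{1-e},\\
\Exp(ec)&\equiv\Exp(\Gamma c)\bigl(1+c_1(\LL^m)\delta t^m\bigr)
\pmod{(e,t^{m+1})}.
\end{aligned}
\end{equation}
Here the errors in the factors with $j\geq2$ have order at least $2m$, so
they do not appear.

Let $F$ be as in (\ref{key.prop}). Set $F_1=\Exp(a+eb)$ and
$\eta=r(\LL^m)\delta$. The first two equations of (\ref{ab.eq}), together
with (\ref{ec.eq}) for $c=b$, show that
$$
F_1\equiv F\cdot(1+\eta t^m)\pmod{t^{m+1}}
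$$
both modulo $1-e$ and modulo $e$. So this congruence holds over $R$, and
we may apply (\ref{power.eq}) to get
$$
F_1^{\LL}\equiv F^{\LL}\cdot(1+\LL\eta t^m)\pmod{t^{m+1}}.
$$
On the other hand, $F_1^{\LL}=\Exp(\LL a+e\LL b)$ by definition. The third
equation of (\ref{ab.eq}), together with (\ref{ec.eq}) for $c=\LL b$,
gives
$$
F_1^{\LL}\equiv F^{\LL}\cdot(1+\LL^m\eta t^m)\pmod{(e,t^{m+1})}.
$$
Since $\eta\in(1-e)R$, it follows that $(\LL^m-\LL)\eta=0$. Both
$\LL^m-\LL$ and $r(\LL^m)$ are units, so $\delta=0$. This proves
(\ref{claim.eq}) by induction.

Now $Z_\rho=r\ast Z_e$. Modulo $1-e$ this is $Z_r$ by (\ref{split.lem}).
Modulo $e$ it is $\Exp(\Gamma(rt))$ by (\ref{claim.eq}) and
(\ref{star.eq}). In view of (\ref{s.eq}), this is the formula of
(\ref{main.thm}).

The $s_j$ are polynomials by (\ref{poly.lem}) below. Thus $Z_r(t)$ and
$\prod Z_{s_j}(t^{p^j})$ are quotients of elements of $1+t\ZZ[\LL,t]$.
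Multiplying $Z_\rho$ by the product of the two denominators gives a
polynomial with constant term $1$. For $f,g\in\ZZ[\LL]$ the series
$Z_{f+g\rho}=Z_f\cdot(g\ast Z_\rho)$ is then rational as well. These
elements form a ring since $\rho^2=r\rho$. \qed
\end{say}

\begin{lem}\label{poly.lem}
In both cases of (\ref{cases.defn}), $s_j\in\ZZ[\LL]$ for $1\leq j\leq n$.
\end{lem}

Proof. This is clear for $s_1=(\LL^{N-1}-1)/(\LL^{p-1}-1)$. In case (a)
it remains to consider $s_2=-c(\LL^p)$, where
$$
c(\LL)=\LL^{p-1}\,
\frac{(\LL^{p(p-1)}-1)(\LL-1)}{(\LL^p-1)(\LL^{p-1}-1)}.
$$
This is a polynomial because $p$ and $p-1$ are relatively prime.

In case (b) let $j\geq2$. Then
$$
\prod_{a=1}^{j-1}r(\LL^{2^a})=\frac{\LL^{2^{j-1}(N-2)}-1}{\LL^{N-2}-1}.
$$
The numerator here cancels against the factor
$\LL^{2^{j-1}N}-\LL^{2^j}$ of $s_j$. Up to sign and a nonnegative power
of $\LL$, we are left with
$$
\frac{(\LL^{2^n-1}-1)\,(\LL^{2(2^{n-1}-1)}-1)\,
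\prod_{i=n-j+1}^{n-2}(\LL^{2^j(2^i-1)}-1)}
{\prod_{i=1}^{j}(\LL^{2^{j-i}(2^i-1)}-1)}.
$$
We count the multiplicity of the cyclotomic polynomial $\Phi_d$. Write
$d=2^hd'$ with $d'$ odd, and let $o$ be the order of $2$ modulo $d'$. If
$h\geq j$, then $\Phi_d$ does not divide the denominator. If $h<j$, it
occurs there $\lfloor(j-h)/o\rfloor$ times. In the numerator it occurs at
least once for each multiple of $o$ among the $j-h$ consecutive integers
$n-j+1,\dots,n-h$. There are at least $\lfloor(j-h)/o\rfloor$ of these.
\qed

\begin{say}[Proof of (\ref{main.cor})]{\ }

(1) Let $D$ be a division algebra of degree $p$ with Severi--Brauer
variety $X$. Let $Y$ parametrize the flags of right ideals of $M_l(D)$
whose reduced dimensions jump by $d_1,\dots,d_s$, where $\sum d_i=lp$.
By (\ref{split.lem}), modulo $1-e$ the class $[Y]$ is the Gaussian
multinomial coefficient $M(\LL)$ of $(d_1,\dots,d_s)$.

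If some $d_i$ is prime to $p$, then every point of $Y$ has a splitting
residue field, and we set $f=0$. Otherwise a point of $Y$ over a
nonsplitting field $K$ is a flag of subspaces of $D_K^l$, so it has a
unique echelon form. The echelon forms give disjoint affine spaces in $Y$
of total class $f=M'(\LL^{p^2})$, where $M'$ is the Gaussian multinomial
coefficient of $(d_1/p,\dots,d_s/p)$. In both cases
$[Y]\equiv f\pmod e$, hence $[Y]=f+(M-f)e$.

At a primitive $p$th root of unity, the product formula for $M$ gives the
value $0$ in the first case and $M'(1)$ in the second. So $r$ divides
$M-f$ in $\ZZ[\LL]$. Thus $[Y]\in\ZZ[\LL]+\ZZ[\LL]\rho$ and
(\ref{main.thm}) applies.

(2) Write $Q(q)$ for the quadric of a nondegenerate form $q$; it is empty
if $\dim q\leq1$. If $q$ is the sum of $q'$ and $w\geq1$ hyperbolic
planes, projection from a point and induction on $w$ give
\begin{equation}\label{iso.eq}
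[Q(q)]=[\PP^{w-1}](1+\LL^{\dim q-w-1})+\LL^w[Q(q')].
\end{equation}
So we may assume that $q$ is anisotropic. If $\dim q=2$, then
$$
Z_{Q(q)}(t)=\frac1{1-t^2}+[Q(q)]\,\frac{t+t^2}{(1-t^2)^2}.
$$
If $\dim q\geq3$, excellence means that $q\perp q'$ is similar to a
Pfister form $\pi$ for some excellent $q'$ of smaller dimension. Use the
notation of (\ref{cases.defn}) for $X=Q(\pi)$, and set $w=\dim q-N/2$.
We claim that
$$
[Q(q)]=[\PP^{w-1}]\,\rho+\LL^w[Q(q')].
$$
(This is the analog in $R$ of Rost's decomposition of the Chow motive
\cite{rost}.) Both quadrics map to $X$, so both sides vanish modulo $e$
by (\ref{split.lem}). Over a splitting field, $q$ is the sum of $-q'$ and
$w$ hyperbolic planes. So the two sides agree modulo $1-e$ by
(\ref{split.lem}) and (\ref{iso.eq}). Rationality now follows from
(\ref{main.thm}) by induction on $\dim q$. \qed
\end{say}

Severi--Brauer varieties of composite index and general quadrics are not
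covered by these results. The proof of (\ref{key.prop}) uses that, over
every field, the algebra is either split or a division algebra, and the
form is either hyperbolic or anisotropic. When intermediate cases occur,
the same comparison involves the symmetric powers of several twisted
Grassmannians at once, and it gives only one relation between them.

\end{document}
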